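\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal{C}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\hB}{\widehat{\mathrm{B}}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\ev}{\mathrm{ev}}
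\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\title{Bar-cobar duality in positive characteristic without quasi-planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M70, 18N40, 18N60}
\keywords{Algebraic operads, Koszul duality, bar-cobar adjunctions, admissible operads, positive characteristic.}

\begin{document}

\begin{abstract}
Le Grignou and Roca i Lucio proved that, over any field, the bar-cobar adjunction and its complete version are Quillen equivalences for quasi-planar cooperads. We treat an arbitrary conilpotent curved cooperad $\C$. The two bar-cobar resolutions are quasi-isomorphisms exactly when $\Omega\C$ is admissible, respectively coadmissible, and the adjunctions are then equivalences of semi-model categories. We characterise the graded cooperads for which full model structures exist for every pre-differential and curvature, and we show that freeness of the symmetric group actions is not enough. For degree-wise projective cooperads, the equivalences of $\infty$-categories hold over any commutative ring.
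\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A conilpotent curved cooperad $\C$ determines a dg operad $\PP=\Omega\C$ and two adjunctions
\[
\Omega:\mathsf{curv}~\C\text{-}\mathsf{cog}\rightleftarrows\mathsf{dg}~\PP\text{-}\mathsf{alg}:\B~,
\qquad
\hO:\mathsf{dg}~\PP\text{-}\mathsf{cog}\rightleftarrows\mathsf{curv}~\C\text{-}\mathsf{alg}^{\mathsf{comp}}:\hB~.
\]
The first describes homotopy algebras by means of conilpotent coalgebras. The second describes homotopy coalgebras, which need not be conilpotent, by means of complete algebras. A morphism of $\C$-coalgebras or of $\C$-algebras is a \emph{weak equivalence} if $\Omega$, respectively $\hB$, sends it to a quasi-isomorphism. The operad $\PP$ is \emph{admissible} if its algebras inherit a model structure from dg modules, and \emph{coadmissible} if its coalgebras do. Two questions arise. Are the adjunctions equivalences of homotopy theories? Can the model structures be transferred along them?

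\medskip

\textbf{An overview of earlier work.} In characteristic zero, both questions were answered positively for the first adjunction, in increasing generality, by Hinich \cite{Hin01}, Lef\`evre-Hasegawa \cite{LH}, Vallette \cite{Val} and Le Grignou \cite{LG}. The second adjunction was constructed and studied by Le Grignou and Lejay \cite{LGL}. These methods also apply to planar cooperads over any field. Drummond-Cole and Hirsh \cite{DCH} treat the first adjunction when $\Omega\C$ is $\Sigma$-split. Over a ring, Fresse \cite{Fre09} shows that $\Omega\B A\to A$ is a quasi-isomorphism under cofibrancy hypotheses on $\C$ and on the complex $A$.

\medskip

The closest work is that of Le Grignou and Roca i Lucio \cite{LGR}. They answer both questions for both adjunctions, over any field, when $\C$ is \emph{quasi-planar}. This asks that the underlying graded cooperad of $\C$ be planar, and that the pre-differential become planar on the associated graded of a suitable filtration. Their theorems remain the ones invoked in positive characteristic in \cite{PRY1,PRY2}. Quasi-planarity excludes the linear dual of the Barratt--Eccles operad, and it is not implied by freeness of the symmetric group actions.

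\medskip

\textbf{Main results.} Our starting point is a closed formula for both resolutions. Let $D(Z)$ be the cone of the identity of a graded module $Z$, and let $L$ be the cofree $\PP$-coalgebra functor.

\begin{theoremintro}[Theorem \ref{thm:formula}]\label{A}
Let $\C$ be any coaugmented curved cooperad over any commutative ring. For every dg $\PP$-algebra $A$ and every dg $\PP$-coalgebra $V$, there are $\infty$-isomorphisms
\[
\Omega\B A\;\cong\;A\sqcup\PP\circ D(s^{-1}\oC\circ A)~,
\qquad
\hB\hO V\;\cong\;V\times L\,D\big(V^{\oC}\big)~.
\]
\end{theoremintro}

The proof only compares universal properties. It replaces the contracting homotopies on planar trees of \cite{LGL,LGR}. The right-hand sides are the objects which test (co)admissibility, so we obtain a necessary and sufficient condition.

\begin{theoremintro}[Theorems \ref{thm:iff} and \ref{thm:semi}]\label{B}
Let $\C$ be any conilpotent curved cooperad over any field.
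\begin{enumerate}
\item The counit $\Omega\B A\to A$ is a quasi-isomorphism for all $A$ if and only if $\Omega\C$ is admissible. In this case, curved $\C$-coalgebras form a right semi-model category whose cofibrations are the injections, and $\Omega\dashv\B$ induces an equivalence of $\infty$-categories.
\item The unit $V\to\hB\hO V$ is a quasi-isomorphism for all $V$ if and only if $\Omega\C$ is coadmissible. In this case, complete curved $\C$-algebras form a left semi-model category whose fibrations are the surjections, and $\hO\dashv\hB$ induces an equivalence of $\infty$-categories.
\end{enumerate}
\end{theoremintro}

In particular, each adjunction is a Quillen equivalence whenever the model structures involved exist. The next result verifies the conditions for a large class of cooperads, and removes the need for a base field.

\begin{theoremintro}[Theorem \ref{thm:ring}]\label{Cc}
Let $\kk$ be a commutative ring, and suppose that each $\C(n)$ is degree-wise projective over $\kk[\Sy_n]$. Then $\Omega\B A\to A$ and $V\to\hB\hO V$ are chain homotopy equivalences for all $A$ and $V$, and both adjunctions induce equivalences of $\infty$-categories.
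\end{theoremintro}

We turn to full model structures. Let $\C^\natural$ be $\C$ with its pre-differential and curvature set to zero. The \emph{naive} model structure on dg $\C^\natural$-coalgebras, if it exists, has the quasi-isomorphisms as weak equivalences and the injections as cofibrations. On complete dg $\C^\natural$-algebras, it has the quasi-isomorphisms as weak equivalences and the surjections as fibrations.

\begin{theoremintro}[Theorem \ref{thm:model} and Proposition \ref{prop:planar}]\label{D}
Let $\C$ be a conilpotent curved cooperad over a field. If dg $\C^\natural$-coalgebras admit the naive model structure, then $\Omega\C$ is admissible, the transferred model structure on curved $\C$-coalgebras exists, and $\Omega\dashv\B$ is a Quillen equivalence. The converse holds when $\C=\C^\natural$. The dual statements hold for the complete adjunction. The hypotheses are satisfied in characteristic zero, and also when $\C^\natural$ and the filtration defining completeness are planar.
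\end{theoremintro}

This contains the two Quillen equivalences of \cite{LGR}, and shows that their condition on the pre-differential can be dropped. As an application, conilpotent coalgebras over the dual Barratt--Eccles cooperad form a model category which presents spectral partition Lie algebras (Corollary \ref{cor:partition}).

\medskip

One would hope for full model structures whenever $\C$ is $\Sy$-projective, or whenever $\Omega\C$ is cofibrant. This is false, so the prefix ``semi'' cannot be removed from Theorem \ref{B}.

\begin{theoremintro}[Theorem \ref{thm:counter}]\label{E}
Over every field of positive characteristic, there is a finite-dimensional reduced cooperad $\C$, with zero differential and free symmetric group actions, such that $\Omega\C$ is cofibrant and neither transferred model structure exists.
\end{theoremintro}

Two limits should be noted. For an individual cooperad with non-zero pre-differential or curvature, Theorem \ref{D} gives only a sufficient condition. Over a general ring, we construct no model structure.

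\subsection*{Notations and conventions}
We use the definitions of \cite[Sections 1--3]{LGR}. Complexes are unbounded and homologically graded. A \emph{pdg module} is a graded module with an endomorphism $d$ of degree $-1$. For an $\Sy$-module $M$ we write
\[
M\circ X=\bigoplus_{n\geq0}M(n)\otimes_{\Sy_n}X^{\otimes n}~,\qquad
X^M=\prod_{n\geq0}[M(n),X^{\otimes n}]^{\Sy_n}~.
\]
Throughout, $\C=\II\oplus\oC$ is a coaugmented curved cooperad with curvature $\theta$, and $\PP=\Omega\C$. Operations of arity $0$ and $1$ are allowed. A $\C$-coalgebra $W$ is a coalgebra over the comonad $\C\circ-$, with reduced structure map $\overline\Delta:W\to\oC\circ W$. A $\C$-algebra $\Lambda$ is an algebra over the monad $(-)^{\C}$, with reduced structure map $\overline\gamma:\Lambda^{\oC}\to\Lambda$. A graded (co)operad is \emph{planar} if it has the form $M_\pl\otimes\Sy$ for a non-symmetric graded (co)operad $M_\pl$.

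\section{The bar-cobar resolutions}

In this section we compute both resolutions and decide when they are quasi-isomorphisms. Unless stated otherwise, $\kk$ is a commutative ring. Conilpotency is not used.

\subsection{Recollections}\label{ss:recall}
The underlying graded objects of $\B A$, $\Omega W$ and $\hO V$ are $\C\circ A$, $\PP\circ W$ and $V^{\C}$. We use the following formal facts, for which see \cite{LG,LGL,LGR}.
\begin{enumerate}
\item[(a)] A morphism of graded coalgebras into $\C\circ X$, or a coderivation along such a morphism, is freely determined by its projection to $X$. Dually, morphisms and derivations out of $X^{\C}$ are freely determined by their restriction to $X$.
\item[(b)] A pdg $\C$-(co)algebra is curved if $d^2=\Theta$, where $\Theta$ is the unary (co)operation given, up to sign, by $\theta$. The map $\Theta$ commutes with all graded morphisms. On any pdg $\C$-(co)algebra, $d^2-\Theta$ is a (co)derivation of the underlying graded (co)algebra.
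\item[(c)] Structures of dg $\PP$-algebra on a graded module $X$ correspond to pre-differentials making $\C\circ X$ a curved coalgebra. A graded map $f$ is a morphism of dg $\PP$-algebras if and only if $\C\circ f$ commutes with these. The same holds for dg $\PP$-coalgebras, with $X^{\C}$ and $f^{\C}$.
\end{enumerate}
The category of dg $\PP$-coalgebras is built from accessible functors by inserters and equifiers, and its colimits are computed in dg modules. It is therefore presentable over any ring \cite{AR}. So it has products, and $L$ and $\hB$ exist by the adjoint functor theorem.

An \emph{$\infty$-morphism} is a morphism $\B A\to\B A'$, respectively $\hO V\to\hO V'$. Its \emph{linear part} is the induced chain map $A\to A'$, respectively $V\to V'$. Ordinary morphisms are called \emph{strict}.

\subsection{Disks}
For a graded module $Z$, the \emph{disk} $D(Z)=Z\oplus hZ$ is the dg module with $|h|=1$ and $d(hz)=z$. It is the free dg module on $hZ$ and the cofree dg module on $Z$. Over a field, every acyclic dg module is a disk.

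View $\kk[h]/(h^2)$, with $dh=1$, as a dg operad concentrated in arity one. Since $\theta d=0$ and $h^2=0$, the rule $s^{-1}c\mapsto\pm\theta(c)h$ defines a morphism of dg operads $\PP\to\kk[h]/(h^2)$; the sign is that of the curvature term in the differential of $\PP$. Thus every disk is both a dg $\PP$-algebra and a dg $\PP$-coalgebra, on which operations of arity different from one vanish.

\begin{lemma}\label{lem:disk}
Every curved $\C$-coalgebra $W$ embeds into $\B D(W)$. Every curved $\C$-algebra $\Lambda$ is a quotient of $\hO D(s^{-1}\Lambda)$.
\end{lemma}

\begin{proof}
Let $p,q:\B D(W)\to W$ be the projections onto the cogenerators $W$ and $hW\cong W$, so that $pd=q$. Let $\varphi:W\to\B D(W)$ be the graded morphism with $p\varphi=\id$ and $q\varphi=d$. It is injective. We have $pd\varphi=p\varphi d$, and $qd\varphi=pd^2\varphi=p\varphi d^2=q\varphi d$ by (b). So $d\varphi=\varphi d$ by (a).

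Dually, $d(hz)=z$ holds in $\hO D(Z)$. Take $hZ=\Lambda$, and let $\varphi$ be the graded morphism which is the identity on $hZ$ and satisfies $\varphi(z)=d\varphi(hz)$. It is surjective and commutes with $d$ on $hZ$. It also does on $Z$, because $\varphi(dz)=\varphi(d^2hz)=d^2\varphi(hz)=d\varphi(z)$.
\end{proof}

\subsection{A formula for the resolutions}

\begin{theorem}\label{thm:formula}\leavevmode
\begin{enumerate}
\item For every dg $\PP$-algebra $A$, there is an $\infty$-isomorphism between $\Omega\B A$ and $A\sqcup\PP\circ D(s^{-1}\oC\circ A)$. It identifies the counit with the retraction onto $A$ which kills the disk.
\item For every dg $\PP$-coalgebra $V$, there is an $\infty$-isomorphism between $\hB\hO V$ and $V\times L\,D(V^{\oC})$. It identifies the unit with the section $(\id,0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We compare two categories. In both, morphisms are the strict morphisms compatible with all the data.
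\begin{itemize}
\item An object of $\mathsf X$ is a dg $\PP$-algebra $Y$, with a strict morphism $r:Y\to A$ and an $\infty$-morphism $\sigma:\B A\to\B Y$ such that $\B(r)\sigma=\id$. By adjunction, the initial object is $\Omega\B A$, with $r$ the counit and $\sigma$ the unit.
\item An object of $\mathsf Y$ is a dg $\PP$-algebra $Y$, with strict morphisms $i:A\to Y$ and $r:Y\to A$ such that $ri=\id$, and a map of graded modules $\tau:\oC\circ A\to Y$ such that $r\tau=0$. The initial object is $A\sqcup\PP\circ D(s^{-1}\oC\circ A)$, because this disk is the free dg module on $\oC\circ A$.
\end{itemize}

Consider a graded module $Y$ and graded maps $r,i,\tau$ with $ri=\id$ and $r\tau=0$. Let $t_\tau$ be the endomorphism of the graded coalgebra $\C\circ Y=Y\oplus\oC\circ Y$ whose projection to $Y$ is $(\id,\ \tau(\oC\circ r))$. Comparing projections gives $(\C\circ r)\,t_\tau=\C\circ r$, and then $t_\tau t_{\tau'}=t_{\tau+\tau'}$. So $t_\tau$ is invertible, with inverse $t_{-\tau}$. The graded morphism
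\[
\sigma=t_\tau\,(\C\circ i)
\]
has projection $(i,\tau)$. Hence $(i,\tau)\mapsto\sigma$ is a bijection onto the graded morphisms such that $(\C\circ r)\sigma=\id$.

By (b), the rule $d\mapsto d'=t_\tau d\,t_\tau^{-1}$ is a bijection of the set of curved pre-differentials on $\C\circ Y$. The map $\C\circ r$ is compatible with $d$ if and only if it is compatible with $d'$. The map $\C\circ i$ is compatible with $d$ if and only if $\sigma$ is compatible with $d'$. By (c), we obtain a bijection from the objects of $\mathsf Y$ to those of $\mathsf X$.

Let $f:Y_1\to Y_2$ be a graded map with $r_2f=r_1$. The conditions $fi_1=i_2$ and $f\tau_1=\tau_2$ together are equivalent to $(\C\circ f)\sigma_1=\sigma_2$. When they hold, comparing projections gives $(\C\circ f)t_{\tau_1}=t_{\tau_2}(\C\circ f)$. So $f$ is strict for the structures $d$ if and only if it is strict for the structures $d'$. Therefore $\mathsf Y\cong\mathsf X$, and the initial objects correspond. Corresponding objects are related by the $\infty$-isomorphism $t_\tau$, which commutes with $r$.

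\medskip

(2) Now an object of $\mathsf X$ is a dg $\PP$-coalgebra $Y$, with a strict $i:V\to Y$ and a morphism $\rho:\hO Y\to\hO V$ such that $\rho\,\hO(i)=\id$. The terminal object is $\hB\hO V$. An object of $\mathsf Y$ is a dg $\PP$-coalgebra $Y$, with strict $i:V\to Y$ and $r:Y\to V$ such that $ri=\id$, and a graded map $\tau:Y\to V^{\oC}$ such that $\tau i=0$. The terminal object is $V\times L\,D(V^{\oC})$.

Let $t_\tau$ be the endomorphism of $Y^{\C}$ given on generators by $y\mapsto y+i^{\C}\tau(y)$. On generators one checks that $t_\tau i^{\C}=i^{\C}$, that $t_\tau t_{\tau'}=t_{\tau+\tau'}$, and that $\rho=r^{\C}t_\tau$ restricts to $(r,\tau)$. As in (1), the rule $d\mapsto t_\tau^{-1}d\,t_\tau$ gives an isomorphism $\mathsf Y\cong\mathsf X$, and the terminal objects correspond.
\end{proof}

\subsection{(Co)admissible cobar constructions}\label{ss:adm}
We recall the transfer theorem; see \cite{HKRS} and \cite[Appendix A.2]{LGR}. Consider an adjunction between presentable categories, one of which is a combinatorial model category. Both weak factorisation systems transfer to the other category. The left-transferred classes form a combinatorial model structure as soon as every map factors as a cofibration followed by a weak equivalence. The right-transferred classes do so as soon as every map factors as a weak equivalence followed by a fibration. Indeed, these factorisations imply the usual acyclicity conditions by the retract argument.

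\begin{theorem}\label{thm:iff}
Let $\kk$ be a field. The operad $\PP$ is admissible if and only if $\Omega\B A\to A$ is a quasi-isomorphism for all $A$. It is coadmissible if and only if $V\to\hB\hO V$ is a quasi-isomorphism for all $V$.
\end{theorem}

\begin{proof}
As in \cite{Hin97}, $\PP$ is admissible if and only if $A\to A\sqcup\PP\circ D$ is a quasi-isomorphism for all $A$ and all disks $D$. Indeed, these maps lift against surjections, and any morphism $A\to A'$ factors through a surjection $A\sqcup\PP\circ D(s^{-1}A')\to A'$. Dually, $\PP$ is coadmissible if and only if all projections $V\times LD\to V$ are quasi-isomorphisms. Theorem \ref{thm:formula} now gives the direct implications.

Conversely, if $\oC$ is concentrated in arity zero, then $A\sqcup\PP\circ D=A\oplus D$ and $V\times LD=V\oplus D$, so there is nothing to prove. Otherwise, choose $n\geq1$ with $\oC(n)\neq0$. For $U=U_1\oplus\kk^{n-1}$, the multilinear part of $U^{\otimes n}$ is an equivariant summand isomorphic to $\kk[\Sy_n]\otimes U_1$. So $\oC\circ U$ contains $\oC(n)\otimes U_1$, and $U^{\oC}$ contains $[\oC(n),U_1]$.

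Given $Z$, we can therefore choose $U$ such that $Z$ is a retract of $s^{-1}\oC\circ U$. The algebra $A$ is a retract of $A'=A\times D(U)$. Hence $A\to A\sqcup\PP\circ D(Z)$ is a retract of $A'\to A'\sqcup\PP\circ D(s^{-1}\oC\circ A')$, which is a quasi-isomorphism by hypothesis and Theorem \ref{thm:formula}. For coalgebras, choose $U$ such that $Z$ is a retract of $U^{\oC}$, and argue in the same way with the coproduct $V'=V\oplus D(U)$.
\end{proof}

\begin{lemma}\label{lem:loc}
If $\Omega\B A\to A$ is a quasi-isomorphism for all $A$, then the unit of $\Omega\dashv\B$ is a weak equivalence, and the two functors induce inverse equivalences of $\infty$-categorical localisations. The dual statement holds for $\hO\dashv\hB$, on any full subcategory of curved $\C$-algebras containing the image of $\hO$.
\end{lemma}

\begin{proof}
By the 2-out-of-3 property, $\Omega\B$ preserves quasi-isomorphisms, so both functors preserve weak equivalences. The image of the unit under $\Omega$ is a section of the counit, so the unit is a weak equivalence. The other case is dual.
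\end{proof}

\section{The Barratt--Eccles operad and projective cooperads}

In this section $\kk$ is again a commutative ring. Our goal is the following theorem.

\begin{theorem}\label{thm:ring}
Suppose that each $\C(n)$ is degree-wise projective over $\kk[\Sy_n]$. Then $\Omega\B A\to A$ and $V\to\hB\hO V$ are chain homotopy equivalences for all $A$ and $V$, so Lemma \ref{lem:loc} applies. If $\kk$ is a field, then $\PP$ is admissible and coadmissible.
\end{theorem}

\subsection{A completed Barratt--Eccles coaction}
Let $\EE$ be the unital Barratt--Eccles operad \cite{BergerFresse}. The complex $\EE(n)$ has a basis of tuples $(\sigma_0,\dots,\sigma_m)$ of permutations with distinct consecutive entries. The Alexander--Whitney coproduct makes $\EE$ an operad in dg coalgebras. So each $\EE(n)^*$ is a dg algebra, and the duals of the partial compositions are morphisms of dg algebras. For a dg operad $\QQ$, let $\EE\hot\QQ$ be the convolution operad with components $[\EE(n)^*,\QQ(n)]$.

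The next result is a completed form of the comodule theorem of \cite[Section 2.8]{LGR}. In the completed form no filtration is needed.

\begin{proposition}\label{prop:coaction}
Let $\QQ$ be a dg operad whose underlying graded operad is planar. Each $\QQ(n)$ is canonically a dg $\EE(n)^*$-module. The adjoint maps form a morphism of dg operads $\QQ\to\EE\hot\QQ$, which is a section of the evaluation at $1$.
\end{proposition}

\begin{proof}
The degree zero part of $\EE(n)^*$ is the algebra $R=\kk^{\Sy_n}$, spanned by orthogonal idempotents $e_\sigma$. Consider the universal dg algebra $\bigoplus_m R\otimes(R/\kk)^{\otimes m}$ of non-commutative differential forms on $R$ \cite{CQ}. Its canonical map to $\EE(n)^*$ sends $e_{\sigma_0}de_{\sigma_1}\cdots de_{\sigma_m}$, up to sign, to the dual basis vector of $(\sigma_0,\dots,\sigma_m)$. In each degree, this is a surjection between free modules of the same rank $n!\,(n!-1)^m$, hence an isomorphism.

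Thus any algebra map from $R$ to the degree zero part of a dg algebra extends uniquely to $\EE(n)^*$. Apply this to the endomorphisms of $\QQ(n)=\bigoplus_\sigma\QQ_\pl(n)\otimes\sigma$, letting $e_\sigma$ act as the projection onto the summand $\sigma$. This defines the module structure.

The composition $\circ_i:\QQ(m)\otimes\QQ(n)\to\QQ(m+n-1)$ is a chain map between two dg $\EE(m+n-1)^*$-modules. It sends the summand $(\sigma,\sigma')$ to the summand $\sigma\circ_i\sigma'$, so it commutes with the idempotents. As these generate the dg algebra, $\circ_i$ is a map of modules. The same argument applies to the action of a permutation. These identities, together with $\EE(1)=\kk$, say that $\QQ\to\EE\hot\QQ$ is a morphism of dg operads.
\end{proof}

\subsection{Paths and cylinders}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Choose a graded $\Sy$-module $M$ such that $s^{-1}\oC\oplus M$ is free, and give $M$ the zero differential. Then $\PP$ is a retract of its coproduct with the free operad $\TT(M)$, and this coproduct is planar as a graded operad. By Proposition \ref{prop:coaction}, the morphism $\EE\hot\PP\to\PP$ has a section.

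We now adapt the path object argument of \cite{BergerFresse,BM}. By \cite{BergerFresse}, the normalised chains $K$ of a finite simplicial set form an $\EE$-coalgebra, naturally. Since $[K,K^{\otimes n}]$ is bounded and finitely generated free, we get morphisms of dg operads
\[
\PP\longrightarrow\EE\hot\PP\longrightarrow\mathrm{coEnd}(K)\otimes\PP~.
\]
So $[K,A]$ is a dg $\PP$-algebra and $K\otimes V$ is a dg $\PP$-coalgebra, naturally in all variables. For a point one recovers $A$ and $V$. From now on, let $K$ be the chains of the interval.

Let $D$ be a disk and $A'=A\sqcup\PP\circ D$. Define a morphism $A'\to[K,A']$ by the constant path on $A$ and by a contracting homotopy on $D$. Its endpoints are the identity and the composite $A'\to A\to A'$. So $A'\to A$ is a chain homotopy equivalence.

Dually, let $V'=V\times LD$. Define $K\otimes V'\to V'$ by the morphism $K\otimes V'\to V'\to V$ and by the chain map $K\otimes V'\to K\otimes D\to D$ given by a contracting homotopy. This shows that $V\to V'$ is a chain homotopy equivalence. We conclude by Theorems \ref{thm:formula} and \ref{thm:iff}.
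\end{proof}

\section{Semi-model structures on (co)algebras over a cooperad}

From now on, $\kk$ is a field and $\C$ is conilpotent. We identify the transferred cofibrations and fibrations, and show that semi-model structures exist as soon as $\PP$ is (co)admissible.

\subsection{Ladders and completeness}
We use conilpotency only through the following datum.

\begin{definition}[Ladder]
A \emph{ladder} on $\C$ is an exhaustive filtration $\II=F_0\subseteq F_1\subseteq\cdots$ by pdg sub-$\Sy$-modules such that, for all $c\in\overline F_n=F_n\cap\oC$, the element $\Delta(c)-1\circ c-c\circ(1,\dots,1)$ lies in the image of $\overline F_{n-1}\circ F_{n-1}$.
\end{definition}

The coradical filtration and the quasi-planar filtration of \cite[Sections 2.5 and 2.10]{LGR} are ladders. We fix any ladder. For a graded module $X$, let $J^nX\subseteq X^{\C}$ consist of the maps vanishing on $F_n$. For a $\C$-coalgebra $W$ and a $\C$-algebra $\Lambda$, put
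\[
F_nW=\Delta^{-1}\big(\mathrm{im}(F_n\circ W\to\C\circ W)\big)~,\qquad F^n\Lambda=\gamma(J^n\Lambda)~,
\]
with $F_{-1}W=0$ and $F^{-1}\Lambda=\Lambda$. These subspaces are stable under $d$. We call $\Lambda$ \emph{complete} if $\Lambda\to\lim_n\Lambda/F^n\Lambda$ is bijective. For the quasi-planar filtration, this is the qp-completeness of \cite{LGR}.

Invariants and coinvariants are not exact in positive characteristic. The following linear version of an observation of Trnkov\'a \cite{Trn} is enough for our purposes.

\begin{lemma}\label{lem:absolute}
Let $T$ be any endofunctor of graded vector spaces, and let $X,Y\subseteq U$. Then $T$ preserves injections and surjections, and $TX\cap TY=T(X\cap Y)$. The kernel of $TU\to T(U/(X+Y))$ is the sum of the kernels of $TU\to T(U/X)$ and $TU\to T(U/Y)$. Moreover, $T$ preserves coreflexive equalisers and reflexive coequalisers.
\end{lemma}

\begin{proof}
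Injections and surjections split. Choose commuting idempotents $e,f$ of $U$ with images $X,Y$, respectively with kernels $X,Y$. Then $Te$ and $Tf$ are commuting idempotents. So the image of $T(ef)$ is the intersection of their images, and its kernel is the sum of their kernels. Finally, a coreflexive equaliser is the pullback of its two parallel arrows, which are injective, and dually.
\end{proof}

\begin{lemma}\label{lem:filt}\leavevmode
\begin{enumerate}
\item We have $W=\bigcup_nF_nW$ and $\overline\Delta(F_nW)\subseteq\oC\circ F_{n-1}W$.
\item We have $F^n(X^{\C})=J^nX$, so free algebras are complete. A surjective morphism $\Lambda\to\Lambda'$ maps $F^n\Lambda$ onto $F^n\Lambda'$.
\item The map $\overline\gamma:\Lambda^{\oC}\to\Lambda/F^n\Lambda$ factors through $(\Lambda/F^{n-1}\Lambda)^{\oC}$. In particular, $\Lambda/F^n\Lambda$ is a quotient algebra.
\item The map $\Lambda\to\lim_n\Lambda/F^n\Lambda$ is surjective.
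\item A graded endomorphism $t$ of $X^{\C}$ whose linear part is the identity is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=0$, the maps considered in (1) and (3) vanish. For $n\geq1$, the ladder condition implies that $\C\to\oC\circ\C$ sends $F_n$ into the image of $\oC\circ F_{n-1}$.

(1) Exhaustiveness is clear. Let $T_n\subseteq\C\circ W$ be the image of $F_n\circ W$. In the cofree coalgebra we have $\overline\Delta(T_n)\subseteq\oC\circ T_{n-1}$. View $W$ as a subcoalgebra of $\C\circ W$, so that $F_nW=W\cap T_n$. Then $\overline\Delta(F_nW)$ lies in $(\oC\circ W)\cap(\oC\circ T_{n-1})$, which is $\oC\circ F_{n-1}W$ by Lemma \ref{lem:absolute}.

(2) The inclusion $F^n(X^{\C})\subseteq J^nX$ holds because $\Delta(F_n)$ lies in the image of $F_n\circ\C$. The other inclusion follows from the unit axiom. The last claim holds because the functor $J^n$ preserves surjections.

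(3) For $\Lambda=X^{\C}$, the restriction of $\overline\gamma(\xi)$ to $F_n$ depends only on the image of $\xi$ in $(X^{F_{n-1}})^{\oC}$, which proves the claim. In general, $\Lambda/F^{n-1}\Lambda=\Lambda^{\C}/(\ker\gamma+J^{n-1}\Lambda)$. The map $(\Lambda^{\C})^{\oC}\to\Lambda/F^n\Lambda$ factors through $\Lambda^{\oC}$ and, by the free case, through $(\Lambda^{\C}/J^{n-1}\Lambda)^{\oC}$. Apply Lemma \ref{lem:absolute}.

(4) If $\xi_n\in J^n\Lambda$ for all $n$, then $\sum_n\xi_n$ is a finite sum on each element of $\C$, and $\gamma(\sum_n\xi_n)\equiv\sum_{n<m}\gamma(\xi_n)$ modulo $F^m\Lambda$.

(5) The map $t-\id$ takes values in $J^0X$. If $\xi\in J^{n-1}X$ and $c\in\overline F_n$, then only the term $c\circ(1,\dots,1)$ of $\Delta(c)$ contributes to $(t\xi)(c)$, and it gives $\xi(c)$. So $t-\id$ sends $J^{n-1}X$ into $J^nX$, and the geometric series converges.
\end{proof}

Thus $\Lambda\mapsto\Lambda/\bigcap_nF^n\Lambda$ is the reflection onto complete algebras. Curved $\C$-coalgebras and curved $\C$-algebras are (co)algebras over an accessible (co)monad subject to the equation $d^2=\Theta$, so they form presentable categories. For $\kappa$ large enough, $\kappa$-filtered colimits commute with the functors $F^n$ and with countable intersections. So complete curved $\C$-algebras form a presentable category as well.

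\subsection{Cofibrations and fibrations}
A morphism $f$ of curved $\C$-coalgebras is a \emph{cofibration} if $\Omega f$ is one. A morphism $f$ of complete curved $\C$-algebras is a \emph{fibration} if $\hB f$ is one. In each case, the remaining class is defined by the lifting property. With Lemma \ref{lem:filt} at hand, we can follow the strategy of \cite[Sections 4 and 6]{LGR}.

\begin{proposition}\label{prop:cof}
If $\PP$ is admissible, the cofibrations of curved $\C$-coalgebras are the injections. If $\PP$ is coadmissible, the fibrations of complete curved $\C$-algebras are the surjections.
\end{proposition}

\begin{proof}
Let $W\subseteq W'$ and put $W_n=W+F_nW'$. Since $\overline\Delta(W_n)\subseteq\oC\circ W_{n-1}$, each $W_n$ is a subcoalgebra and $W_n/W_{n-1}$ is a dg module. So $\Omega W_n$ is obtained from $\Omega W_{n-1}$ by attaching cells, first for the cycles of $W_n/W_{n-1}$ and then for a complement. Hence $\Omega W\to\Omega W'$ is a cofibration. Conversely, $D(W)\to0$ is an acyclic fibration of dg $\PP$-algebras. So the injection $W\to\B D(W)$ of Lemma \ref{lem:disk} extends along any cofibration $W\to W'$, which is therefore injective.

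Dually, the surjection $\hO D\to\Lambda'$ of Lemma \ref{lem:disk} lifts along any fibration $\Lambda\to\Lambda'$, which is therefore surjective. Conversely, let $\Lambda\to\Lambda'$ be surjective, and put
\[
\Lambda_n=\Lambda/F^n\Lambda\times_{\Lambda'/F^n\Lambda'}\Lambda'~.
\]
By Lemma \ref{lem:filt} and completeness, this is a tower of surjections with limit $\Lambda$ and with $\Lambda_{-1}=\Lambda'$. Moreover, $\overline\gamma:\Lambda_n^{\oC}\to\Lambda_n$ factors through $\Lambda_{n-1}^{\oC}$. In particular $\Theta$ vanishes on $N=\ker(\Lambda_n\to\Lambda_{n-1})$, so $N$ is a dg module.

It suffices to solve any lifting problem of $\hO X\to\hO Y$ against $\Lambda_n\to\Lambda_{n-1}$, where $X\subseteq Y$ is an acyclic cofibration. Choose a graded solution $\varphi$. The $\varphi$-derivation $\delta=d\varphi-\varphi d$ takes values in $N$ and vanishes on $X$. It also vanishes on $Y^{\oC}$, by the factorisation of $\overline\gamma$. Since $d\delta+\delta d=0$, it is a cycle of the acyclic complex $[Y/X,N]$, say $\delta=dx-xd$. Let $\ev:Y^{\C}\to Y$ be the projection. By the factorisation of $\overline\gamma$ again, $\varphi-x\,\ev$ is a graded morphism. It commutes with $d$ and solves the problem.
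\end{proof}

\subsection{The semi-model structures}
The transferred factorisation systems always exist. Following \cite{Spi,Bar}, we say that they form a \emph{right semi-model structure} if, among maps with fibrant target, the acyclic fibrations are exactly those with the right lifting property against cofibrations. They form a \emph{left semi-model structure} if the dual condition holds for maps with cofibrant source.

\begin{theorem}\label{thm:semi}
If $\PP$ is admissible, curved $\C$-coalgebras form a right semi-model category. If $\PP$ is coadmissible, complete curved $\C$-algebras form a left semi-model category. In each case, the adjunction induces an equivalence of $\infty$-categories.
\end{theorem}

\begin{proof}
The last claim follows from Theorem \ref{thm:iff} and Lemma \ref{lem:loc}.

The functor $W\mapsto F_0W=\ker\overline\Delta$ is right adjoint to the trivial coalgebra functor on dg modules. Consider the natural chain map $F_0W\to\Omega W$. For $W=\B A$ it is a section of the counit, hence a quasi-isomorphism. The unit $W\to\B\Omega W$ is injective, because the embedding of Lemma \ref{lem:disk} factors through it. It is thus an acyclic cofibration. So a fibrant $W$ is a retract of $\B\Omega W$, and $F_0W\to\Omega W$ is a quasi-isomorphism for all fibrant $W$.

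Let $f$ have fibrant target and lift against all injections. Its source is fibrant too. The map $F_0f$ lifts against all injections of dg modules, so it is a quasi-isomorphism. Hence $f$ is a weak equivalence, and so an acyclic fibration. The converse follows by factorisation and the retract argument.

Dually, $\Lambda\mapsto\Lambda/F^0\Lambda$ is left adjoint to the trivial algebra functor. The natural chain map $\hB\Lambda\to\Lambda/F^0\Lambda$ is a retraction of the unit when $\Lambda=\hO V$. The counit $\hO\hB\Lambda\to\Lambda$ is surjective by Lemma \ref{lem:disk}, so it is an acyclic fibration. Hence $\hB\Lambda\to\Lambda/F^0\Lambda$ is a quasi-isomorphism for all cofibrant $\Lambda$, and we conclude as before.
\end{proof}

\section{Model structures and Quillen equivalences}

The goal of this section is the following theorem. We write $(-)^\natural$ for the underlying graded object, with zero differential.

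\begin{theorem}\label{thm:model}\leavevmode
\begin{enumerate}
\item Suppose that dg $\C^\natural$-coalgebras admit the naive model structure. Then $\PP$ is admissible, the transferred classes form a combinatorial model structure on curved $\C$-coalgebras, and $\Omega\dashv\B$ is a Quillen equivalence.
\item Suppose that complete dg $\C^\natural$-algebras admit the naive model structure. Then $\PP$ is coadmissible, the transferred classes form a combinatorial model structure on complete curved $\C$-algebras, and $\hO\dashv\hB$ is a Quillen equivalence.
\end{enumerate}
If $\C=\C^\natural$, both converses hold.
\end{theorem}

\subsection{Adjoining a disk}
Let $D=Z\oplus hZ$ be a disk. Write $W[D]=W\times\B D$ for the product of curved $\C$-coalgebras, and $\Lambda[D]=\Lambda\sqcup\hO D$ for the coproduct of complete curved $\C$-algebras.

\begin{lemma}\label{lem:weight}
There are decompositions
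\[
W[D]=\bigoplus_{0\leq j\leq n}W[D]_{n,j}~,\qquad\Lambda[D]=\prod_{0\leq j\leq n}\Lambda[D]_{n,j}
\]
for which the structure maps are homogeneous. We call $n$ the \emph{weight}. The weight zero parts are $W$ and $\Lambda$. The pre-differential preserves the weight and equals $d_{-1}+d_0+d_1$, where $d_a$ changes $j$ by $a$. Keeping only $d_{-1}$ gives the objects $W^\natural[D]$ and $\Lambda^\natural[D]$ formed over $\C^\natural$.
\end{lemma}

\begin{proof}
For a pdg module $X$, fact (a) shows that the product of $\C\circ X$ and $\B D$ in pdg coalgebras is $\C\circ(X\oplus D)$. Since $W$ is the coreflexive equaliser of $\C\circ W\rightrightarrows\C\circ\C\circ W$, its product with $\B D$ in pdg coalgebras is the coreflexive equaliser of
\begin{equation}\label{eq:eq}
\C\circ(W\oplus D)\rightrightarrows\C\circ(\C\circ W\oplus D)~.
\end{equation}
By Lemma \ref{lem:absolute}, it is computed in graded vector spaces. It is curved, because the coderivation $d^2-\Theta$ has zero projection to $W\oplus D$. So it is $W[D]$.

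Let $n$ count the tensor factors in $D$, and let $j$ count those in $hZ$. Both maps in \eqref{eq:eq} preserve $n$ and $j$. The pre-differential is the sum of the term $d_{-1}$ induced by $d_D$, the term $d_0$ induced by $d_\C$ and $d_W$, and the term $d_1$ induced by $\theta$ and $h$. This proves the claims about $W[D]$.

Dually, the coproduct in curved algebras is the reflexive coequaliser of
\begin{equation}\label{eq:coeq}
(\Lambda^{\C}\oplus D)^{\C}\rightrightarrows(\Lambda\oplus D)^{\C}~,
\end{equation}
computed in graded vector spaces. Both terms and both maps are the products of their homogeneous components, so the same holds for the coequaliser. Its subspace $F^m$ is the image of $J^m(\Lambda\oplus D)$, which is also the product of its homogeneous components. Hence the decomposition passes to the quotient $\Lambda[D]$ by $\bigcap_mF^m$.
\end{proof}

Consider the following conditions, which depend only on $\C^\natural$ and its ladder.
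\begin{itemize}
\item[$(*)$] For all graded $\C^\natural$-coalgebras $W$, all disks $D$ and all $n\geq1$, the complex $(W[D]_n,d_{-1})$ is acyclic.
\item[$(**)$] For all complete graded $\C^\natural$-algebras $\Lambda$, all disks $D$ and all $n\geq1$, the complex $(\Lambda[D]_n,d_{-1})$ is acyclic.
\end{itemize}

\begin{lemma}\label{lem:acyclic}
Let $N=N_0\oplus\dots\oplus N_n$ be a dg module whose differential is $d=d_{-1}+d'$, where $d_{-1}$ lowers the index by one and $d'$ does not lower it. If $(N,d_{-1})$ is acyclic, so is $(N,d)$.
\end{lemma}

\begin{proof}
Choose a contraction $H$ of $d_{-1}$ which raises the index by one. The null-homotopic chain map $dH+Hd$ is the identity plus a map raising the index. So it is invertible.
\end{proof}

\subsection{Coalgebras over a cooperad}

\begin{proposition}\label{prop:star}
Assume $(*)$. Then $\PP$ is admissible, and $W[D]\to W$ is a weak equivalence for all curved $\C$-coalgebras $W$ and all disks $D$.
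\end{proposition}

\begin{proof}
Let $M=s^{-1}\oC^\natural$, so that $\PP^\natural=\TT(M)$. Applying $(*)$ to the cofree coalgebra $\C^\natural\circ X$, we see that $M\circ(X\oplus N)/M\circ X$ is acyclic whenever $X$ has zero differential and $N$ is acyclic.

We claim that $A\to A\sqcup\TT(M)\circ N$ is a quasi-isomorphism for every graded $\TT(M)$-algebra $A$ and every acyclic $N$. Its cokernel is spanned by the trees with leaves in $A$ or $N$ in which every vertex has a leaf in $N$ above it. Filtering by height, it is the union of the complexes
\[
R_0=0~,\qquad R_{m+1}=N\oplus\big(M\circ(A\oplus R_m)/M\circ A\big)~.
\]
These are acyclic by induction, which proves the claim.

For a dg $\PP$-algebra $A$, grade $A\sqcup\PP\circ D$ by $(n,j)$ as above. Keeping only $d_{-1}$ gives $A^\natural\sqcup\TT(M)\circ D$. By the claim and Lemma \ref{lem:acyclic}, each part of positive weight is acyclic. So $\PP$ is admissible.

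The cobar construction of $W[D]$ also inherits a grading by $(n,j)$, with weight zero part $\Omega W$. Keeping only $d_{-1}$ gives $\TT(M)\circ W^\natural\sqcup\TT(M)\circ N$, where $N=\bigoplus_{n\geq1}(W[D]_n,d_{-1})$ is acyclic by $(*)$. We conclude again by the claim and Lemma \ref{lem:acyclic}.
\end{proof}

\subsection{Complete algebras over a cooperad}
Cofree $\PP$-coalgebras have no comparable description by trees. We argue with lifting properties instead.

\begin{lemma}\label{lem:lift}
Assume $(**)$. The projection $\Lambda[D]\to\Lambda$ has the right lifting property against $\hO X\to\hO Y$, for every injection $X\to Y$ of dg $\PP$-coalgebras. If $X=0$, $\Lambda=\hO V$ and $D=D(Y)$, the lift $\hO Y\to\Lambda[D]=\hO(V\oplus D)$ can be chosen with injective linear part.
\end{lemma}

\begin{proof}
Let $\varphi_0:\hO Y\to\Lambda$ be the map to be lifted. For $n\geq1$, the weight $n$ part $\Lambda[D]_n$ is a module over $\Lambda$. Let $\mathrm{Der}_n\cong[Y/X,\Lambda[D]_n]$ be the space of $\varphi_0$-derivations $Y^{\C}\to\Lambda[D]_n$ vanishing on $X$. Put $\partial x=dx-(-1)^{|x|}xd$. Derivations commute with the unary operation $\Theta$, so $\partial^2=0$. The operator $\partial$ is postcomposition with $d_{-1}$, plus terms which do not lower $j$. By $(**)$ and Lemma \ref{lem:acyclic}, $\mathrm{Der}_n$ is acyclic.

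Choose a graded solution $\varphi$ of the lifting problem. Suppose that $d\varphi-\varphi d$ takes values in weights at least $n$, which holds for $n=1$. Its weight $n$ component $\delta$ belongs to $\mathrm{Der}_n$. It is a cycle, since $d^2\varphi=\varphi d^2$. Write $\delta=\partial x$, and let $\varphi'$ be the graded morphism equal to $\varphi-x$ on $Y$. Then $\varphi'\equiv\varphi-x$ modulo weights greater than $n$. So $\varphi'$ is a graded solution, and $d\varphi'-\varphi'd$ takes values in weights at least $n+1$. The successive corrections converge in the product $\Lambda[D]$, and their limit is a solution.

For the last claim, let $x\in\mathrm{Der}_1$ be the degree one derivation with $x(y)=hy$. Start from the graded morphism equal to $\varphi_0+\partial x$ on $Y$. The component of its linear part in $Y\subseteq D(Y)$ is the identity. Since $\partial^2x=0$, only corrections of weight at least two are needed, and these do not change the linear part.
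\end{proof}

\begin{proposition}\label{prop:starstar}
Assume $(**)$. Then $\PP$ is coadmissible, and $\Lambda\to\Lambda[D]$ is a weak equivalence for all complete curved $\C$-algebras $\Lambda$ and all disks $D$.
\end{proposition}

\begin{proof}
Let $V$ be a dg $\PP$-coalgebra, let $Y=\hB\hO V$, and let $u:\hO Y\to\hO V$ be the counit. Put $U=V\oplus D(Y)$, with projection $\pi:U\to V$. By Lemma \ref{lem:lift}, $u=\hO(\pi)\tilde u$, where $\tilde u$ restricts on generators to $(i,\tau):Y\to U\oplus U^{\oC}$ with $i$ injective.

We make $\tilde u$ strict by an isotopy, as in \cite{LH} and \cite[Section 7.3]{LGR}. Choose a graded retraction $r$ of $i$, and let $t$ be the endomorphism of $U^{\C}$ which restricts to $(\id,\tau r)$. Then $\tilde u=t\,i^{\C}$, and $t$ is invertible by Lemma \ref{lem:filt}. The pre-differential $t^{-1}dt$ defines a dg $\PP$-coalgebra $U'$ with the same underlying dg module as $U$, and $i:Y\to U'$ is strict. Thus $u=q\,\hO(i)$, where $q=\hO(\pi)t:\hO U'\to\hO V$ has linear part $\pi$.

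By adjunction, $q=u\,\hO(g)$ for a strict $g:U'\to Y$, and $gi=\id$. The linear part $u_1$ of $u$ satisfies $u_1=\pi i$ and $\pi=u_1g$. So $u_1$ is a retract of the quasi-isomorphism $\pi$. The unit $V\to Y$ is a section of $u_1$, hence a quasi-isomorphism. By Theorem \ref{thm:iff}, $\PP$ is coadmissible.

Lemma \ref{lem:lift} now says that $\hB(\Lambda[D])\to\hB\Lambda$ is an acyclic fibration. So its section $\hB\Lambda\to\hB(\Lambda[D])$ is a quasi-isomorphism.
\end{proof}

\subsection{The Quillen equivalences}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Over $\C^\natural$, the map $W[D]=W\times\C^\natural\circ D\to W$ lifts against injections, and the map $\Lambda\to\Lambda[D]$ lifts against surjections. So the naive model structures imply $(*)$ and $(**)$ respectively.

Assume $(*)$. By Lemma \ref{lem:disk}, any morphism $W'\to W$ factors as an injection $W'\to W[D(W')]$ followed by the projection. By Propositions \ref{prop:cof} and \ref{prop:star}, this is a cofibration followed by a weak equivalence. Assume $(**)$. Any morphism $\Lambda\to\Lambda'$ factors through a surjection $\Lambda[D(s^{-1}\Lambda')]\to\Lambda'$. By Propositions \ref{prop:cof} and \ref{prop:starstar}, this is a weak equivalence followed by a fibration. In both cases the transfer theorem of Subsection \ref{ss:adm} gives the model structure. The Quillen equivalence follows from Theorem \ref{thm:iff} and Lemma \ref{lem:loc}.

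Conversely, let $\C=\C^\natural$ and suppose that the transferred structure exists. Then $\PP$ is augmented. The forgetful functor from $\C$-coalgebras to dg modules is $\Omega$ followed by the indecomposables, so it is left Quillen. All objects are cofibrant, so weak equivalences are quasi-isomorphisms. Hence every map factors as an injection followed by a quasi-isomorphism, and the naive structure exists. Dually, the forgetful functor on complete $\C$-algebras is $\hB$ followed by the primitives. It is right Quillen, all objects are fibrant, and we conclude in the same way.
\end{proof}

The proof shows that $(*)$ and $(**)$ are equivalent to the existence of the respective naive structures.

\begin{proposition}\label{prop:planar}
Both naive model structures exist in characteristic zero. If $\C^\natural=\C_\pl\otimes\Sy$ is planar, the one on coalgebras exists. If moreover the ladder comes from a filtration of $\C_\pl$, so does the one on complete algebras.
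\end{proposition}

\begin{proof}
We define a contraction $H$ of $d_{-1}$ on the weight $n\geq1$ parts of the terms of \eqref{eq:eq} and \eqref{eq:coeq}. In characteristic zero, let $H$ be the average of the $n$ operators which apply $h$ to one factor in $D$. In the planar case, write $\C\circ X=\bigoplus_m\C_\pl(m)\otimes X^{\otimes m}$ and $X^{\C}=\prod_m[\C_\pl(m),X^{\otimes m}]$, and let $H$ apply $h$ to the leftmost factor in $D$.

The parallel maps leave the factors in $D$ untouched, and in the planar case they preserve their order. So they commute with $H$, which therefore acts on the equaliser and the coequaliser. Under our hypotheses $H$ also preserves each $J^m(\Lambda\oplus D)$, so it descends to $\Lambda[D]$. This proves $(*)$ and $(**)$.
\end{proof}

\section{An example and a counterexample}

In this section, $\kk$ is a field of characteristic $p>0$. We exhibit a cooperad to which Theorem \ref{thm:model} applies and which is not quasi-planar, and then one for which only the semi-model structures exist.

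\subsection{Partition Lie algebras}
Let $\EE_{\mathrm{nu}}$ be the Barratt--Eccles operad without its arity zero part, and let $\C=\EE_{\mathrm{nu}}^*$. This cooperad is not quasi-planar. If it were, $\C(p)$ would be a cofibrant dg $\kk[\Sy_p]$-module \cite[Section 2.6]{LGR}, and its coinvariants would compute the homology of $\Sy_p$. But they are isomorphic to the invariants, which compute the cohomology of $\Sy_p$, and so have homology in negative degrees.

\begin{corollary}\label{cor:partition}
The operad $\Omega(\EE_{\mathrm{nu}}^*)$ is admissible. Conilpotent dg $\EE_{\mathrm{nu}}^*$-coalgebras form a combinatorial model category, whose cofibrations are the injections, and which is Quillen equivalent to dg $\Omega(\EE_{\mathrm{nu}}^*)$-algebras. It presents the $\infty$-category of spectral partition Lie algebras.
\end{corollary}

\begin{proof}
The tuples with $\sigma_0=\id$ span a non-symmetric graded suboperad, which generates $\EE_{\mathrm{nu}}$ freely as a graded $\Sy$-module. So $\C^\natural$ is planar, and the filtration by arity is a ladder. Apply Theorem \ref{thm:model} and Proposition \ref{prop:planar}. Finally, dg $\Omega(\EE_{\mathrm{nu}}^*)$-algebras localised at quasi-isomorphisms form the $\infty$-category of spectral partition Lie algebras, by Brantner, Campos and Nuiten \cite{BCN}; see also \cite{LGR2}.
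\end{proof}

\subsection{Free actions do not suffice}
It is known that $\Sy$-projective operads need not be admissible; see for instance the discussion in \cite{Fre04}. We construct a finite-dimensional example and dualise it.

Let $\QQ=\II\oplus\overline\QQ$, where $\overline\QQ$ is the free $\Sy$-module, in degree zero, on generators $\mu,\nu$ of arity $2$, $f$ of arity $p+1$ and $g$ of arity $p+2$. Set
\[
f\circ_1\mu=g~,\qquad f\circ_1\nu=g^{\zeta}~,
\]
where $\zeta$ permutes the last $p$ inputs cyclically. Let all other partial compositions of two generators vanish, and extend equivariantly. All composites of three generators vanish, so $\QQ$ is an operad.

\begin{theorem}\label{thm:counter}
Let $\C=\QQ^*$. The dg operad $\Omega\C$ is cofibrant, admissible and coadmissible. However:
\begin{enumerate}
\item no model structure on dg $\C$-coalgebras has the injections as cofibrations and makes $\Omega$ left Quillen;
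\item no model structure on complete dg $\C$-algebras has the surjections as fibrations and makes $\hB$ right Quillen.
\end{enumerate}
\end{theorem}

\begin{proof}
The operad $\Omega\C$ is built by attaching free cells arity by arity, so it is cofibrant. It is (co)admissible by Theorem \ref{thm:ring}.

Let $A'$ have basis $a,c,x,z$ in degree zero. Put
\[
\mu(a,a)=\nu(a,a)=c~,\qquad f(c,x,\dots,x)=g(a,a,x,\dots,x)=z~,
\]
and let all other values of $\mu,\nu,f,g$ on basis vectors be zero. The vector $c$ occurs as an input only in the first slot of $f$, and $z$ never does. So the only non-zero composites are $f\circ_1\mu$ and $f\circ_1\nu$, and both equal $g=g^\zeta$ on $A'$. Hence $A'$ is a $\QQ$-algebra. Let $A$ be the subalgebra spanned by $a$ and $c$.

Let $D$ be the disk with basis $x,y$, where $|x|=0$ and $dx=y$. In $A\sqcup\QQ\circ D$, the operation $f(c,-,\dots,-)$ equals both $g(a,a,-,\dots,-)$ and $g^\zeta(a,a,-,\dots,-)$. So it is invariant under cyclic permutations, and
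\[
d\,f(c,x,\dots,x)=p\,f(c,y,x,\dots,x)=0~.
\]
The morphism $A\sqcup\QQ\circ D\to A'$ given by $x\mapsto x$ and $y\mapsto0$ sends this cycle to $z\notin A$. Therefore $\iota:A\to A\sqcup\QQ\circ D$ is not surjective in homology.

Since $\QQ$ is finite-dimensional, reduced and $\Sy$-free, the norm map is an isomorphism of monads $\QQ\circ-\cong(-)^{\C}$ \cite{Fre00}. So dg $\C$-algebras are dg $\QQ$-algebras. All are complete, because any ladder on $\C$ is finite. Suppose that a model structure as in (2) exists. The map $\iota$ lifts against surjections, so it is an acyclic cofibration between fibrant objects. As in the proof of Theorem \ref{thm:model}, the forgetful functor is right Quillen. So $\iota$ is a quasi-isomorphism, a contradiction.

For (1), the linear dual of $\iota$ is the projection $A^*\times\C\circ D^*\to A^*$, since \eqref{eq:eq} and \eqref{eq:coeq} are dual in finite dimension. It lifts against injections, so it would be an acyclic fibration between cofibrant objects. The forgetful functor would be left Quillen, and $\iota^*$ would be a quasi-isomorphism. This is again a contradiction.
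\end{proof}

\end{document}
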